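\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{assump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Decay on graphs with positive spectrum]{A short proof of the decay
estimate on graphs with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Hua and Lu's $\ell^2$ decay estimate
for nonnegative generalized subharmonic functions on graphs. One inequality on
edges treats the combinatorial distance and all other intrinsic metrics at
once. It gives a smaller constant in every case, and a larger decay rate when
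the metric is not the combinatorial distance.
\end{abstract}

\maketitle

\section{Introduction}

On a complete noncompact Riemannian manifold, the spectrum of the Laplacian
constrains the growth of volume. Cheng and Yau \cite{CY} showed that a positive
bottom of the spectrum rules out polynomial growth, and Brooks \cite{B1,B2}
bounded the bottom of the essential spectrum in terms of the volume entropy.
Li and Wang \cite{LW} passed from volumes to integrals of functions. Suppose
that $f\geq0$ satisfies $\Delta f\geq-\mu f$ on an end whose Dirichlet spectrum
starts at $\mu_1>\mu$, and put $a=\sqrt{\mu_1-\mu}$. Their theorem says that if
$f$ grows more slowly than $e^{ar}$ in an $L^2$ sense, then it decays like
$e^{-ar}$ in that sense.

Graph versions of Brooks' bound are due, among others, to Fujiwara \cite{F} and
to Haeseler, Keller and Wojciechowski \cite{HKW}. The graph version of the
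Li--Wang theorem was obtained by Hua and Lu \cite{HL}. Our aim is to simplify
its proof.

We use the notation of \cite{HL}. Throughout, $G=(V,E,m,w)$ is an infinite,
connected, locally finite, simple graph with vertex weights $m_x>0$ and
symmetric edge weights $w_{xy}$, which are positive if $x\sim y$ and zero
otherwise. For $f:V\to\R$ put
\[
\nabla_{xy}f=f(y)-f(x),\qquad
\Delta f(x)=\frac1{m_x}\sum_{y}w_{xy}\nabla_{xy}f .
\]
We abbreviate $\sum_{x\in\Omega}f(x)m_x$ to $\sum_\Omega fm$, and omit $\Omega$
when it is $V$. For a nonempty $\Pi\subset V$, let $C_0(\Pi)$ consist of the
functions on $V$ that vanish outside a finite subset of $\Pi$. The bottom of the
Dirichlet spectrum of $\Pi$ is
\[
\mu_1(\Pi)=\inf_{u\in C_0(\Pi)\setminus\{0\}}
\frac{\frac12\sum_{x,y}w_{xy}|\nabla_{xy}u|^2}{\sum u^2m},
\]
and $\mu_1(G)=\mu_1(V)$. The boundary $\partial\Pi$ is the set of vertices
outside $\Pi$ with a neighbour in $\Pi$. An \emph{end} is an infinite connected
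component of the complement of a finite set.

Distances are measured with an intrinsic metric in the sense of Frank, Lenz and
Wingert \cite{FLW}.

\begin{assump}\label{ass}
The pseudo metric $\rho$ on $V$ is \emph{intrinsic}, that is,
\[
\sum_y w_{xy}\rho^2(x,y)\leq m_x\quad\text{for all }x\in V.
\]
Its balls are finite sets, and its jump size $s=\sup_{x\sim y}\rho(x,y)$ is
finite.
\end{assump}

Since $G$ is infinite and connected, $s>0$. We also need the lower bound for the
edge lengths,
\[
\sigma=\inf_{x\sim y}\rho(x,y)\in[0,s].
\]
The combinatorial distance $d$ has $\sigma=s=1$, and it is intrinsic for the
normalized weights $m_x=\sum_yw_{xy}$. Fix $x_0\in V$, let $r=\rho(\cdot,x_0)$,
and write
\[
A_{R_1}^{R_2}=\{x\in V:R_1\leq r(x)\leq R_2\},\qquad
\Pi_{R_1}^{R_2}=\Pi\cap A_{R_1}^{R_2}.
\]
The main theorem of \cite{HL} reads as follows.

\begin{thm}[Hua--Lu]\label{thm:HL}
Let $\rho$ satisfy Assumption~\ref{ass}, let $\Pi$ be an end, and let
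$\mu<\mu_1:=\mu_1(\Pi)$. Put
\[
a=\begin{cases}
\frac1s\log\bigl(1+s\sqrt{2(\mu_1-\mu)}\bigr),&\rho\neq d,\\[1ex]
\log\frac{1-\mu}{1-\mu_1}
+\log\Bigl(1+\sqrt{1-\bigl(\frac{1-\mu_1}{1-\mu}\bigr)^2}\Bigr),&\rho=d.
\end{cases}
\]
Suppose that $f\geq0$, that $\Delta f\geq-\mu f$ on $\Pi$, and that
\begin{equation}\label{eq:growth}
\liminf_{L\to\infty}\sum_{\Pi_L^{L+3s}}f^2e^{-2ar}m=0.
\end{equation}
Then, whenever $R_0\geq\max_{\partial\Pi}r$ and $R\geq R_0+3s$,
\begin{equation}\label{eq:decay}
\sum_{\Pi_R^{R+3s}}f^2m\leq Ce^{-2aR}\sum_{\Pi_{R_0}^{R_0+3s}}f^2e^{2ar}m,
\end{equation}
with $C=\dfrac{7e^{10as}}{s^2(\mu_1-\mu)}$.
\end{thm}

We prove the following statement, which contains Theorem~\ref{thm:HL} and has no
case distinction.

\begin{thm}\label{thm:main}
Let $\rho$ satisfy Assumption~\ref{ass}, let $\Pi\subset V$ be nonempty, and let
$R_0\geq0$ be such that $r\leq R_0$ on $\partial\Pi$. Let
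$\mu<\mu_1:=\mu_1(\Pi)$, and let $a>0$ satisfy
\begin{equation}\label{eq:rate}
(1-\sigma^2\mu_1)\bigl(\cosh(as)-1\bigr)\leq s^2(\mu_1-\mu).
\end{equation}
If $f\geq0$ satisfies $\Delta f\geq-\mu f$ on $\Pi$ and \eqref{eq:growth}, then
\eqref{eq:decay} holds for all $R\geq R_0+3s$, with
\[
C=\frac{e^{4as}}{2s^2(\mu_1-\mu)}.
\]
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item The exponent of Theorem~\ref{thm:HL} gives equality in \eqref{eq:rate}
when $\rho=d$, and strict inequality when $\rho\neq d$; see the end of
Section~\ref{sec:proof}. In the second case the decay rate is therefore
improved.
\item A function given only on $\Pi\cup\partial\Pi$ is extended by zero.
\end{enumerate}
\end{rem}

The proof in \cite{HL}, the only earlier one that we know, expands the energy of
a test function into five terms and estimates them separately. To reach the
sharp rate for $\rho=d$, it then regroups two of these terms, splits the result
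twice more, and uses the inequality for $\Delta f$ again. We avoid the
expansion by keeping the product $f(x)f(y)$ on each edge until the last step.
A single pointwise bound, \eqref{eq:edge} below, then suffices. The sharp rate
comes from applying the definition of $\mu_1$ a second time, to the test function
with the annulus $\Pi_R^{R+3s}$ cut out.

Several ingredients are borrowed. Exponential weights go back to Agmon \cite{A}
and Brooks \cite{B1}. Our test function, a cut-off times an exponential with a
flat top, is that of Hua and Lu up to a constant factor. The identity behind
Proposition~\ref{prop:cacc} is the familiar ground state representation. Bauer,
Hua and Yau \cite[Section~3]{BHY} combine it with the same bound for $\cosh$ as
ours in order to estimate heat kernels, extending a result of Davies \cite{D}.
Keller, Pinchover and Pogorzelski \cite[Section~2]{KPP} use it, also retaining
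the products on edges, to prove Rellich inequalities, and these lead to the Agmon
estimates of Keller and Pogorzelski \cite{KP}. The eikonal condition in
\cite{KPP} requires a constant $\gamma<1$, whereas equality in \eqref{eq:rate}
corresponds to $\gamma=1$. A lower bound on edge lengths was used in
\cite[Section~3]{HKW} to recover Fujiwara's bound from a general one.

As an application, the improved rate carries over to the resolvent kernel
$g_\alpha$, the kernel of $(-\Delta+\alpha)^{-1}$ with respect to $m$; compare
\cite[Theorem~1.3]{HL}.

\begin{thm}\label{thm:res}
Let $\rho$ satisfy Assumption~\ref{ass}, and suppose that $\lambda:=\mu_1(G)>0$.
For $\alpha\geq0$, define $a>0$ by
$(1-\sigma^2\lambda)(\cosh(as)-1)=s^2(\lambda+\alpha)$. Then
\[
\sum_{A_R^{R+3s}}g_\alpha^2(x_0,\cdot)\,m\leq
\frac{e^{10as}}{2s^2(\lambda+\alpha)^3m_{x_0}}\,e^{-2aR},\qquad R\geq3s.
\]
\end{thm}

The rate in Theorem~\ref{thm:main} is attained for every jump size.

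\begin{example}
Fix $s,a>0$ and $\beta\geq0$. On $V=\Z$, with edges between consecutive
integers, take
\[
w_{n,n+1}=e^{(2n+1)\beta},\quad m_n=2s^2e^{2n\beta}\cosh\beta,\quad
\rho=s\,d .
\]
Then $\rho$ is intrinsic and $\sigma=s$. Let $x_0=0$ and $\Pi=\{1,2,\dots\}$.
For any function $u$,
\[
e^{\beta n}\Delta(e^{-\beta\,\cdot}u)(n)
=\frac1{s^2}\Bigl(\frac{u(n+1)+u(n-1)}{2\cosh\beta}-u(n)\Bigr).
\]
The adjacency operator of the half-line has spectrum $[-2,2]$, so
$1-s^2\mu_1(\Pi)=1/\cosh\beta$. The function $f(n)=e^{-(\beta+as)n}$ solves
$\Delta f=-\mu f$ with $1-s^2\mu=\cosh(as)/\cosh\beta$. Thus equality holds in
\eqref{eq:rate}, and $f^2m$ is a constant multiple of $e^{-2ar}$ on $\Pi$.
\end{example}

Section~\ref{sec:calc} contains two elementary inequalities.
Theorems~\ref{thm:main} and~\ref{thm:HL} are proved in Section~\ref{sec:proof},
without using any result cited above. Theorem~\ref{thm:res} is proved in
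Section~\ref{sec:app}.

\section{Calculus on graphs}\label{sec:calc}

Let $\Pi\subset V$ be nonempty and $\mu_1=\mu_1(\Pi)$. For $f:V\to\R$ and
$u\in C_0(V)$, exchanging $x$ and $y$ in a finite sum gives Green's formula
\[
\frac12\sum_{x,y}w_{xy}\nabla_{xy}f\,\nabla_{xy}u=-\sum u\,\Delta f\,m.
\]

\begin{prop}\label{prop:cacc}
If $f\geq0$ and $\Delta f\geq-\mu f$ on $\Pi$, then for all $g\in C_0(\Pi)$,
\[
(\mu_1-\mu)\sum f^2g^2m\leq\frac12\sum_{x,y}w_{xy}f(x)f(y)|\nabla_{xy}g|^2.
\]
\end{prop}

\begin{proof}
Multiply the identity
\[
|\nabla_{xy}(fg)|^2=\nabla_{xy}f\,\nabla_{xy}(fg^2)+f(x)f(y)|\nabla_{xy}g|^2
\]
by $\frac12w_{xy}$ and sum. The left side is at least $\mu_1\sum f^2g^2m$. The
first term on the right gives $-\sum fg^2\Delta f\,m\leq\mu\sum f^2g^2m$.
\end{proof}

\begin{prop}\label{prop:prod}
If $\rho$ is intrinsic, then for all $u\in C_0(\Pi)$,
\[
\sum_{x,y}w_{xy}\rho^2(x,y)u(x)u(y)\leq(1-\sigma^2\mu_1)\sum u^2m.
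\]
\end{prop}

\begin{proof}
Since $2u(x)u(y)=u^2(x)+u^2(y)-|\nabla_{xy}u|^2$, the left side equals
\[
\sum_xu^2(x)\sum_yw_{xy}\rho^2(x,y)
-\frac12\sum_{x,y}w_{xy}\rho^2(x,y)|\nabla_{xy}u|^2.
\]
The first term is at most $\sum u^2m$, and the subtracted term is at least
$\sigma^2\mu_1\sum u^2m$.
\end{proof}

Taking for $u$ the indicator function of two neighbours shows that
$\sigma^2\mu_1<1$ whenever $\Pi$ contains an edge. Hence the exponents in
Theorems~\ref{thm:HL} and~\ref{thm:res} are well defined.

\section{Proof of the main theorem}\label{sec:proof}

Fix $R\geq R_0+3s$ and $L\geq R+3s$, and set
\[
S=\Pi_R^{R+3s},\qquad T=\Pi_{R_0}^{R_0+3s}\cup\Pi_L^{L+3s}.
\]
With $\dist$ denoting distance on the real line, define $g=\phi e^h$, where
\begin{align*}
\phi&=1_\Pi\cdot\bigl(1-\tfrac1s\dist(r,[R_0+2s,L+s])\bigr)_+,\\
h&=-a\dist(r,[R-s,R+4s]).
\end{align*}
Then $g\in C_0(\Pi)$, because balls are finite, and $g=1$ on $S$. For $x\sim y$
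we have $|r(x)-r(y)|\leq\rho(x,y)\leq s$, which has three consequences.
\begin{enumerate}[(a)]
\item If $\nabla_{xy}g\neq0$, then $x,y\in\Pi$. Indeed, $\phi>0$ at one
endpoint, which thus lies in $\Pi\cap\{r>R_0+s\}$. The other has $r>R_0$, so it
is not in $\partial\Pi$.
\item $|\nabla_{xy}h|\leq a\rho(x,y)$, and $\nabla_{xy}h=0$ if $x$ or $y$ is in
$S$.
\item If $x,y\in\Pi$, then $|\nabla_{xy}\phi|\leq\rho(x,y)/s$, and
$\nabla_{xy}\phi=0$ unless $x,y\in T$. Indeed, on $\Pi$ the function $\phi$
varies only for $r$ in $[R_0+s,R_0+2s]$ or $[L+s,L+2s]$, and $T$ contains all
vertices of $\Pi$ with $r$ within $s$ of these intervals.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
\kappa=\frac{\cosh(as)-1}{s^2},\quad K=\frac{e^{2as}}{2s^2},\quad
u=fg\,1_{V\setminus S},\quad v=fe^h1_T.
\]
We claim that for all $x\sim y$,
\begin{equation}\label{eq:edge}
\tfrac12f(x)f(y)|\nabla_{xy}g|^2\leq
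\rho^2(x,y)\bigl(\kappa\,u(x)u(y)+K\,v(x)v(y)\bigr).
\end{equation}
We may assume $\nabla_{xy}g\neq0$, so that $x,y\in\Pi$ by (a), and by symmetry
$h(x)\leq h(y)$. Let $t=\rho(x,y)/s\in[0,1]$. By (b) and a comparison of power
series,
\[
\cosh(\nabla_{xy}h)-1\leq t^2(\cosh(as)-1),\qquad
0\leq e^{\nabla_{xy}h}-1\leq t(e^{as}-1).
\]
If $\nabla_{xy}\phi=0$, then $\nabla_{xy}h\neq0$, so $x,y\notin S$ by (b), and
\[
\tfrac12|\nabla_{xy}g|^2=\bigl(\cosh(\nabla_{xy}h)-1\bigr)g(x)g(y)
\leq\kappa\rho^2(x,y)g(x)g(y).
\]
If $\nabla_{xy}\phi\neq0$, then $x,y\in T$ by (c), and
\[
|\nabla_{xy}g|=e^{h(x)}\bigl|\nabla_{xy}\phi+\phi(y)(e^{\nabla_{xy}h}-1)\bigr|
\leq te^{as}e^{h(x)},
\]
so $\frac12|\nabla_{xy}g|^2\leq K\rho^2(x,y)e^{h(x)+h(y)}$. In either case,
multiplying by $f(x)f(y)$ proves \eqref{eq:edge}.

Insert \eqref{eq:edge} into Proposition~\ref{prop:cacc}, and apply
Proposition~\ref{prop:prod} to $u$ and to $v$. We have
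$\kappa(1-\sigma^2\mu_1)\leq\mu_1-\mu$ by \eqref{eq:rate}, and
$1-\sigma^2\mu_1\leq1$. Therefore
\[
(\mu_1-\mu)\sum f^2g^2m\leq
(\mu_1-\mu)\sum_{V\setminus S}f^2g^2m+K\sum_Tf^2e^{2h}m.
\]
The finite sums over $V\setminus S$ cancel, and $g=1$ on $S$. Since
$h\leq a(r-R+s)$ and $h\leq a(R+4s-r)$ everywhere, we are left with
\[
\frac{\mu_1-\mu}{K}\sum_Sf^2m\leq
e^{2a(s-R)}\sum_{\Pi_{R_0}^{R_0+3s}}f^2e^{2ar}m
+e^{2a(R+4s)}\sum_{\Pi_L^{L+3s}}f^2e^{-2ar}m.
\]
By \eqref{eq:growth}, the last term tends to zero along a sequence
$L\to\infty$. This gives \eqref{eq:decay} with $C=Ke^{2as}/(\mu_1-\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
The constant in Theorem~\ref{thm:main} is the smaller one, so we only have to
check \eqref{eq:rate}. For $\rho\neq d$,
\[
\cosh(as)-1=\tfrac12e^{-as}(e^{as}-1)^2=e^{-as}s^2(\mu_1-\mu)<s^2(\mu_1-\mu).
\]
For $\rho=d$ we have $\sigma=s=1$ and $a=\log(z+\sqrt{z^2-1})$ with
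$z=\frac{1-\mu}{1-\mu_1}$. Hence $\cosh a=z$, which is equality in
\eqref{eq:rate}.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $f_n$ vanish outside the ball $B_n=\{r\leq n\}$ and solve
$(-\Delta+\alpha)f_n=1_{\{x_0\}}/m_{x_0}$ on $B_n$. We use the standard fact
that these Dirichlet resolvent kernels are nonnegative and increase pointwise to
$g_\alpha(x_0,\cdot)$; see \cite{KLW}. By Green's formula,
\[
(\lambda+\alpha)\sum f_n^2m\leq f_n(x_0)
\leq\Bigl(\frac1{m_{x_0}}\sum f_n^2m\Bigr)^{1/2},
\]
so $\sum f_n^2m\leq(\lambda+\alpha)^{-2}m_{x_0}^{-1}$.

Take $\Pi=V\setminus\{x_0\}$, $R_0=0$ and $\mu=-\alpha$. We have
$\Delta f_n=\alpha f_n$ on $\Pi\cap B_n$, and $\Delta f_n\geq0=\alpha f_n$
outside $B_n$. Condition \eqref{eq:growth} holds because $f_n$ has finite
support, and \eqref{eq:rate} holds because $\mu_1(\Pi)\geq\lambda$. For
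$R\geq3s$, Theorem~\ref{thm:main} now gives
\[
\sum_{A_R^{R+3s}}f_n^2m\leq
\frac{e^{4as}}{2s^2(\lambda+\alpha)}\,e^{-2aR}\,e^{6as}\sum f_n^2m.
\]
Insert the bound for $\sum f_n^2m$ and let $n\to\infty$.
\end{proof}

\end{document}
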